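\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hc}{\mathbf{H}^2_{\mathbb{C}}}
\newcommand{\hr}{\mathbf{H}^2_{\mathbb{R}}}
\newcommand{\hcb}{\overline{\mathbf{H}}{}^2_{\mathbb{C}}}
\newcommand{\PU}{\mathbf{PU}(2,1)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Complex hyperbolic polygon groups and spherical CR uniformization of chain link orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complex hyperbolic geometry, polygon groups, Menger curve, spherical CR uniformization, chain links.}
\subjclass[2020]{22E40, 20H10, 57K32, 51M10.}

\begin{abstract}
The polygon group $G_{n,q}$, where $n\ge5$ and $q\ge3$, has a representation into $\PU$ by complex reflections in the sides of a regular right-angled $n$-gon. We prove that this representation is discrete and faithful exactly when $q\le 8$ and $n\ge q+2$, or $q=9$ and $n\ge23$, and that it is then convex cocompact. The case $q=3$ proves a conjecture of Kapovich. With four possible exceptions, no other polygon group is isomorphic to a discrete subgroup of $\PU$.

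For each of these convex cocompact groups, the 3-orbifold at infinity is the 3-sphere with an $n$-component chain link as singular locus, and it is hyperbolic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A discrete group $\Gamma<\PU$ divides the 3-sphere $\partial\hc$ into a limit set $\Lambda$ and a domain of discontinuity $\Omega$. The quotient $\Omega/\Gamma$ is the \emph{orbifold at infinity} of $\Gamma$, and an orbifold arising in this way is said to admit a \emph{spherical CR uniformization}. It is natural to ask which abstract groups $\Gamma$ occur, and which orbifolds they uniformize.

Most explicit examples come from triangle groups. Schwartz \cite{Sch} used one to uniformize a closed hyperbolic 3-manifold. Ma and Xie \cite{MX1} showed that the magic manifold, which is the complement of a chain link with three components, is uniformized by the even subgroup of $\Delta_{3,\infty,\infty;\infty}$. For further links, see \cite{MXX,QA}.

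We consider instead the \emph{polygon groups}
$$G_{n,q}=\langle a_j,\ j\in\Z/n \mid a_j^q=[a_j,a_{j+1}]=1\rangle,\qquad n\ge5,\ q\ge3 .$$
They are hyperbolic groups whose boundary is the Menger curve \cite{Bo}. For their actions on real hyperbolic spaces, see \cite{K1}. Place a regular right-angled $n$-gon in a Lagrangian plane of $\hc$, and send $a_j$ to the complex reflection of angle $2\pi/q$ in the complex line containing the $j$-th side. This defines the \emph{regular representation} $\rho_{n,q}\colon G_{n,q}\to\PU$. The following two results are the closest to ours.

\begin{thm}[Granier \cite{Gra}]
The representation $\rho_{6,3}$ is discrete, faithful and convex cocompact.
\end{thm}

\begin{thm}[Ma and Xie \cite{MX2}]
The orbifold at infinity of $\rho_{6,3}(G_{6,3})$ is hyperbolic. It is the 3-sphere with the chain link $C(6,-2)$ as singular locus of order three.
\end{thm}

In his survey \cite{K2}, Kapovich conjectures that Granier's theorem holds for all the groups $G_{n,3}$ with $n\ge6$. He also poses the problem of determining which polygon groups embed discretely in $\PU$.

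\subsection{Our results}
Call the pair $(n,q)$ \emph{admissible} if
$$3\le q\le 8\ \text{ and }\ n\ge q+2,\qquad\text{or}\qquad q=9\ \text{ and }\ n\ge 23 .$$

\begin{thm}\label{thm:regular}
The representation $\rho_{n,q}$ is discrete and faithful if and only if $(n,q)$ is admissible. In that case it is convex cocompact, and its limit set is a Menger curve.
\end{thm}

In particular Kapovich's conjecture is true, and it extends to $n=5$. The next theorem concerns arbitrary representations.

\begin{thm}\label{thm:classification}
Assume that $(n,q)$ is not one of $(5,4)$, $(6,5)$, $(7,6)$, $(8,7)$. Then $G_{n,q}$ is isomorphic to a discrete subgroup of $\PU$ if and only if $(n,q)$ is admissible. In particular, this never happens for $q\ge10$.
\end{thm}

\begin{thm}\label{thm:orbifold}
Let $(n,q)$ be admissible. The orbifold at infinity of $\rho_{n,q}(G_{n,q})$ is the 3-sphere with an $n$-component chain link as singular locus of order $q$. This orbifold is hyperbolic. Its $q$-fold cyclic cover branched along the link is a closed hyperbolic 3-manifold with a spherical CR uniformization.
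\end{thm}

We follow the strategy of Ma and Xie \cite{MX1}. They take a polyhedron bounded by bisectors which is a fundamental domain only modulo the stabilizer of its center, and control the intersections of its sides. They then cut and reglue its ideal boundary to recognize a chain link complement. Three changes let us treat infinitely many groups at once.

\begin{itemize}
\item The polyhedron is centered at a vertex of the polygon, whose stabilizer is $(\Z/q)^2$. Granier's Dirichlet domain is centered at the center of the polygon.
\item The number of bisectors grows with $n$, and we do not list the ridges. Two inequalities, Propositions \ref{prop:edge} and \ref{prop:vertex}, suffice for a covering argument of the kind used in the Poincar\'e polyhedron theorem.
\item The same inequalities hold for larger rotation angles. We can therefore reglue the ideal boundary with any cone angle between $2\pi/q$ and $2\pi$, and at the angle $2\pi$ we see the 3-sphere itself. Deformations of polyhedra were used to identify manifolds at infinity by Acosta \cite{Ac}.
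\end{itemize}

\subsection{The four remaining groups}
Theorem \ref{thm:classification} falls short of a full classification by the four groups $G_{q+1,q}$ with $4\le q\le7$. Their regular representations are not discrete embeddings, but our proof of this uses the symmetry of the polygon. We do not know whether another polygon gives a discrete embedding.

\medskip
\textbf{Outline of the paper}: Section \ref{sec:background} fixes notation and states the results that we quote. Section \ref{sec:rep} describes $\rho_{n,q}$ in coordinates. In Section \ref{sec:domain} we construct the Dirichlet domains and prove convex cocompactness. In Section \ref{sec:orbifold} we identify the orbifold at infinity. Section \ref{sec:obstruction} treats the non-admissible pairs.

\section{Background}\label{sec:background}

A general reference for complex hyperbolic geometry is \cite{Go}.

\subsection{Complex hyperbolic plane}
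We use the Hermitian form
$$\langle x,y\rangle=-x_0\bar y_0+x_1\bar y_1+x_2\bar y_2 .$$
A point of $\hcb=\hc\cup\partial\hc$ has a lift $v=(1,z_1,z_2)$ with $|z_1|^2+|z_2|^2\le1$. The metric is normalized by $\cosh d(x,y)=|\langle x,y\rangle|$ for lifts of norm $-1$. Then the Lagrangian plane $\hr$ of real points has curvature $-1$, complex lines have curvature $-4$, and $\hc$ is a CAT$(-1)$ space.

\subsection{The isometries}
The fixed set in $\hc$ of a non-trivial elliptic element of $\PU$ is a point or a complex line. In the second case the element is a \emph{complex reflection}, and the line is its \emph{mirror}. A matrix in $\mathbf{SU}(2,1)$ with real trace in $(-1,3)$ is elliptic. If the orbit map of an action of a finitely generated group on $\hc$ is a quasi-isometric embedding, then the action is properly discontinuous and convex cocompact. The limit set is then homeomorphic to the boundary of the group.

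\subsection{Majorization and chain links}
We use the following three theorems.

\begin{thm}[Reshetnyak \cite{Re}]\label{thm:resh}
For every closed rectifiable curve in a CAT$(-1)$ space, there is a $1$-Lipschitz map from a compact convex subset of $\hr$ which takes the boundary onto the curve and preserves its arc length.
\end{thm}

An \emph{$n$-component chain link} is the boundary of $n$ disks arranged along an unknotted circle, in which consecutive disks meet in one clasp and the other pairs are disjoint. Any number of half-twists is allowed. These are the links $C(n,s)$ of \cite{NR}.

\begin{thm}[Neumann and Reid \cite{NR}]\label{thm:NR}
Every chain link with at least five components is hyperbolic.
\end{thm}

\begin{thm}[Thurston; Boileau and Porti \cite{BP}]\label{thm:BP}
Let $L\subset S^3$ be a hyperbolic link other than the figure-eight knot, and let $q\ge3$. Then every $q$-fold cyclic cover branched along $L$ has a hyperbolic structure for which the covering group acts by isometries.
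\end{thm}

\section{The representations of the polygon groups}\label{sec:rep}

\subsection{Coordinates at a vertex}
Throughout the paper,
$$\theta=\frac{2\pi}{q},\qquad c=1+2\cos\frac{2\pi}{n},\qquad h=\sqrt{c^2-1}.$$
Let $\mathcal P\subset\hr$ be the regular right-angled $n$-gon. The hyperbolic cosine of its side length is $c$. We identify its vertices $p_j$ with their real lifts of norm $-1$ and positive first coordinate, and normalize
\begin{gather*}
p_0=(1,0,0),\qquad p_1=(c,h,0),\qquad p_{-1}=(c,0,h),\\
p_2=(c^2,ch,h),\qquad p_{-2}=(c^2,h,ch).
\end{gather*}
The vertices are equidistant from the center of $\mathcal P$. So these vectors are the vertices of a convex polygon in an affine plane of $\mathbb R^3$. A \emph{chord} is a segment in that plane. A vertex is \emph{far} if it differs from $p_0$ and $p_{\pm1}$.

Let $L_j$ be the complex line through $p_j$ and $p_{j+1}$, which is the mirror of $\rho_{n,q}(a_j)$. With $R(t_1,t_2)=\operatorname{diag}(1,e^{it_1},e^{it_2})$ we have
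$$\rho_{n,q}(a_{-1})=R(\theta,0),\qquad \rho_{n,q}(a_0)=R(0,\theta).$$
The rotation $J\in\mathbf{SO}(2,1)$ with $Jp_j=p_{j+1}$ conjugates each generator to the next one. We use it to transport the coordinates $(z_1,z_2)$ to the other vertices.

For $v=(1,z_1,z_2)\in\hcb$ put $f_v(x)=-\langle v,x\rangle$. Thus $f_v(p_0)=1$, and for a real vector $x$,
$$f_v(R(t_1,t_2)x)=x_0-x_1z_1e^{-it_1}-x_2z_2e^{-it_2}.$$

\subsection{Two inequalities}
Admissibility will be used through the conditions
\begin{align}
c\sin(\theta/2)&>1,\tag{A}\\
c^2-2c\cos\theta&>3.\tag{B}
\end{align}

\begin{lem}\label{lem:table}
A pair is admissible if and only if \textup{(A)} and \textup{(B)} hold. The non-admissible pairs with $c\sin(\theta/2)\ge1$ are $(5,4)$, $(6,5)$, $(7,6)$, $(8,7)$ and $(6,6)$. All five satisfy $c^2-2c\cos\theta<3$.
\end{lem}

\begin{proof}
For $q\ge10$ we have $c\sin(\theta/2)<3\sin(\pi/10)<1$. For $q\le 9$, the conditions say that $c$ exceeds the following numbers.
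\begin{center}
\begin{tabular}{c|ccccccc}
\toprule
$q$&3&4&5&6&7&8&9\\
\midrule
(A)&1.155&1.414&1.701&2&2.305&2.613&2.924\\
(B)&1.303&1.732&2.068&2.303&2.464&2.578&2.660\\
\bottomrule
\end{tabular}
\end{center}
The number $c$ increases with $n$. For $n=5,\dots,10$ it is $1.618$, $2$, $2.247$, $2.414$, $2.532$, $2.618$, and for $n=22,23$ it is $2.919$, $2.926$, to three decimals.
\end{proof}

\section{The Dirichlet domains for the polygon groups}\label{sec:domain}

In this section and the next, $(n,q)$ is admissible, $G=G_{n,q}$ and $\rho=\rho_{n,q}$. The main result of this section is Theorem \ref{thm:domain}.

\subsection{Two polygons with a common side}
The rotation $R(t,0)$ fixes $p_0$ and $p_{-1}$.

\begin{prop}\label{prop:edge}
Let $x,x'$ be vertices of $\mathcal P$ other than $p_0,p_{-1}$, and let $\cos t\le\cos\theta$. Then for every $v\in\hcb$,
$$\max\{|f_v(x)|,\ |f_v(R(t,0)x')|\}>\min\{|f_v(p_0)|,\ |f_v(p_{-1})|\}.$$
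\end{prop}

By symmetry, the same statement holds at every side of $\mathcal P$.

\begin{proof}
Denote the right-hand side by $m>0$, and suppose that the left-hand side is at most $m$.

\emph{Step 1: reduction to a chord.} Let $b\in\{p_0,p_{-1}\}$ realize $m$. The chords $[b,x]$ and $[b,x']$ meet the chord $[p_1,p_{-2}]$ at points $y$ and $y'$. By convexity, $|f_v(y)|\le m$ and $|f_v(R(t,0)y')|\le m$.

Put $\omega=f_v(p_{-1})=c-hz_2$. Then $f_v(p_1)=c-hz_1$ and $f_v(p_{-2})=c\omega-hz_1$. So with $Z=hz_1e^{-it/2}$, there are points $U,U'$ of the segment $[1,\omega]\subset\mathbb C$ such that
\begin{equation}\label{eq:chord}
|cU-Ze^{it/2}|\le m,\qquad |cU'-Ze^{-it/2}|\le m .
\end{equation}
Write $\{1,\omega\}=\{M-D,M+D\}$, so that
$$U=M+(s+w)D,\qquad U'=M+(s-w)D,\qquad |s|+|w|\le1 .$$
Choose the sign of $D$ so that $s\ge0$. The condition $|z_1|^2+|z_2|^2\le1$ becomes
\begin{equation}\label{eq:ball}
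|Z|^2\le 2c\re\omega-1-|\omega|^2=2(c-1)|M|^2-2(c+1)|D|^2 .
\end{equation}

\emph{Step 2: a Hermitian form.} Let $F\le m^2$ be the mean of the squares of the left-hand sides in \eqref{eq:chord}. With $P=(M+sD)\cos\frac t2-iwD\sin\frac t2$,
$$F=c^2\bigl(|M+sD|^2+w^2|D|^2\bigr)+|Z|^2-2c\re(\bar ZP).$$
Put $\kappa=c^2\sin^2(t/2)$. By (A) we have $\kappa>1$. Evaluating at $(5,3)$, $(6,4)$, $(7,5)$ and $(8,6)$ shows that
\begin{equation}\label{eq:kappa}
\kappa>1.45\qquad\text{if } n\le8 .
\end{equation}
If $s=1$, then $w=0$ and $F\ge\kappa|M+D|^2>m^2$. So assume $s<1$.

For a parameter $u\in(0,1/2]$, to be chosen below, set
$$e=\frac{\kappa+c^2u}{1+u},\qquad e'=c^2-\frac{\kappa}{1+u},\qquad g=\frac{c^2\sin t}{2(1+u)},\qquad K=e-1-2u(c-1).$$
Add to $F$ the quantity $u\bigl(|Z|^2-2(c-1)|M|^2+2(c+1)|D|^2\bigr)$, which is non-positive by \eqref{eq:ball}. Then use
\begin{gather*}
(1+u)|Z|^2-2c\re(\bar ZP)\ge-\frac{c^2|P|^2}{1+u},\\
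m^2\le|M|^2+|D|^2+2\min\{1,es\}\re(M\bar D).
\end{gather*}
Writing $a_+=\max\{a,0\}$, we obtain
\begin{multline*}
F-m^2\ge K|M|^2+\bigl(es^2+e'w^2+2u(c+1)-1\bigr)|D|^2\\
+2(es-1)_+\re(M\bar D)+2gw\im(M\bar D).
\end{multline*}
We reach a contradiction if this form in $(M,D)$ is positive definite for some $u$.

We have $(1+u)K=\kappa-1+u(c-1)(c-1-2u)$. The last term is non-negative for $n\ge6$, and it is at least $-u^3\ge-1/8$ for $n=5$. Hence $K>0$. Put $N=(g^2-Ke')_+\le g^2$. Since $|w|\le1-s$, the determinant of the form is at least
$$\Delta(s)=K\bigl(es^2+2u(c+1)-1\bigr)-(es-1)_+^2-N(1-s)^2 .$$
It remains to choose $u$ so that $\Delta(s)>0$.

\emph{Step 3: the range $5/9\le s<1$.} Take $u=\frac98(1-s)$, and let $r=u/(1+u)\le1/3$. Direct expansion gives
\begin{multline*}
K\bigl(es^2+2u(c+1)-1\bigr)-(es-1)^2\\
=-e(1-s)^2+2u(c-1)e(1-s^2)+\frac{4u(\kappa-1-h^2u^2)}{1+u},
\end{multline*}
and $g^2=(1-r)^2\bigl(h^2+(\kappa-1)(h^2-\kappa)\bigr)$. Therefore $\Delta(s)/(1-s)^2\ge\Delta_1+\Delta_2$, where
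\begin{align*}
\Delta_1&=e\Bigl(\bigl(\tfrac92-2u\bigr)(c-1)-1\Bigr)-\tfrac{81}{16}h^2r-h^2(1-r)^2,\\
\Delta_2&=\frac{\kappa-1}{1+u}\Bigl(\frac{81}{16u}-\frac{h^2-\kappa}{1+u}\Bigr).
\end{align*}
As $81/(16u)>10$ and $h^2-\kappa<7$, we have $\Delta_2>0$. If $n\le8$, then $h^2-\kappa<4$, and \eqref{eq:kappa} gives $\Delta_2>1.8$.

In $\Delta_1$ the coefficient of $e$ is positive, and $e\ge1+h^2r$. Using also $2u\le3r\le1$, we find
$$\Delta_1\ge\bigl(c-\tfrac32\bigr)(3-c)+r\bigl(h^2(3.5c-7.9)-3(c-1)\bigr).$$
The right-hand side is affine in $r$. It is positive at $r=0$, and at $r=1/3$ it equals
$$\psi(c)=\tfrac13(3.5c^3-10.9c^2+7c-2.6).$$
On $[3/2,3]$ the function $\psi$ decreases up to $c=1.679\ldots$ and then increases. Its minimum exceeds $-1.7$, and $\psi(5/2)=0.4875$. So $\Delta_1>-1.7$ always, and $\Delta_1>0$ for $n\ge9$, where $c>5/2$. In both cases $\Delta(s)>0$.

\emph{Step 4: the range $0\le s\le5/9$.} Take $u=1/2$. Then $e=c^2(2-\cos t)/3$, $e'=c^2(2+\cos t)/3$ and $K=e-c$. By (B),
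$$K(c+e')-g^2=\frac{c^2}{3}\,(c^2-2c\cos t-3)>0 .$$
Hence $\Delta(0)=Kc-N>0$. Step 3 gives $\Delta(5/9)>0$ for the same $u$. The function $\Delta$ is increasing on $[0,1/e]$, and it is concave for $s\ge1/e$ because $K<e$. So it is positive on $[0,5/9]$.
\end{proof}

\subsection{Two polygons with a common vertex}

\begin{prop}\label{prop:vertex}
Let $x,x'$ be far vertices, and let $\cos t_1,\cos t_2\le\cos\theta$. Then for every $v\in\hcb$,
$$\max\{|f_v(x)|,\ |f_v(R(t_1,t_2)x')|\}>|f_v(p_0)|=1 .$$
\end{prop}

\begin{proof}
Suppose not. The chords from $p_0$ to $x$ and $x'$ meet the chord $[p_2,p_{-2}]$ at points $y,y'$ with $|f_v(y)|\le1$ and $|f_v(R(t_1,t_2)y')|\le1$. Put $\mu=h(c+1)/2$ and $T=(c-1)/(c+1)<1/2$. Then
$$y=(c^2,\mu(1+a),\mu(1-a)),\qquad y'=(c^2,\mu(1+a'),\mu(1-a')),$$
where $a=s+w$, $a'=s-w$ and $|s|+|w|\le T$. Exchanging the two coordinates and conjugating if necessary, we may assume $s\ge0$ and $t_1\in[\theta,\pi]$. Note that (B) is equivalent to
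\begin{equation}\label{eq:B}
1+T^2+(1-T^2)\cos\theta<4T .
\end{equation}

Let $0\le\varphi\le\theta/2$ satisfy $\theta+4\varphi\le\pi$. The real part of $e^{i\varphi}f_v(y)+e^{-i\varphi}f_v(R(t_1,t_2)y')$ is at most $2$. By the Cauchy--Schwarz inequality,
$$2(c^2\cos\varphi-1)\le\Bigl(\sum_{j=1,2}\bigl(y_j^2+y_j'^2+2y_jy_j'\cos(t_j+2\varphi)\bigr)\Bigr)^{1/2}.$$
The left-hand side is positive, since $\varphi\le\pi/6$. Moreover $\cos(t_1+2\varphi)\le\cos(\theta+2\varphi)$ and $\cos(t_2+2\varphi)\le\cos(\theta-2\varphi)$. With $X=1+s^2+w^2$ and $Y=1+s^2-w^2$, it follows that
$$\mu^{-2}(c^2\cos\varphi-1)^2\le X+Y\cos\theta\cos2\varphi-2s\sin\theta\sin2\varphi .$$
Put $\lambda=\tan\varphi$, multiply by $1+\lambda^2$, and use $(c^2-\sqrt{1+\lambda^2})^2\ge h^4-h^2\lambda^2$. We get
\begin{equation}\label{eq:vertex}
4T\le X+Y\cos\theta+\lambda^2\Bigl(X-Y\cos\theta+\frac{4}{(c+1)^2}\Bigr)-4s\lambda\sin\theta .
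\end{equation}

For $q\le5$, take $\lambda=0$. The right-hand side is largest at $(s,|w|)=(0,T)$ or $(T,0)$. The first value is less than $4T$ by \eqref{eq:B}. The second is less than $4T$ exactly when $\cos\theta<(c^2-3)/(c^2+1)$. This holds at $(5,3)$, $(6,4)$ and $(7,5)$, and hence for larger $n$. So \eqref{eq:vertex} fails.

For $q\ge6$, take $\lambda=2s\tan(\theta/2)$, which is allowed since $2s<1$ and $3\theta\le\pi$. With $\gamma=1-\cos\theta$, the right-hand side of \eqref{eq:vertex} equals
$$2-\gamma+\gamma(s^2+w^2+4s^2w^2)+s^2\Bigl[2-10\gamma+\frac{4\gamma^2(1+s^2)+16\gamma(c+1)^{-2}}{2-\gamma}\Bigr].$$
In the bracket, replace $s^2$ by $1/4$ and $c$ by its least admissible value. For $q=6,7,8,9$ this gives numbers below $-1.7$, $-1$, $-0.4$, $-0.04$ respectively. So the bracket is negative. Also $s^2+w^2+4s^2w^2\le(s+|w|)^2\le T^2$. The whole expression is therefore at most $2-\gamma+\gamma T^2$, which is less than $4T$ by \eqref{eq:B}. Again \eqref{eq:vertex} fails.
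\end{proof}

\subsection{The tessellation}
Let $G_j=\langle a_{j-1},a_j\rangle$. The abelianization of $G$ shows that $G_j\cong(\Z/q)^2$ and $\bigcap_jG_j=1$. Consider the polygonal complex whose vertices of type $j$ are the cosets $gG_j$, whose edges are the cosets $g\langle a_j\rangle$, and whose faces are the elements of $G$. Its 1-skeleton is connected and locally finite.

Let $\mathcal V$ be its vertex set, and write $p\sim x$ if $p$ and $x$ lie in a common face. Define an equivariant map $\iota\colon\mathcal V\to\hc$ by $\iota(gG_j)=\rho(g)p_j$. The faces at the vertex $G_0$ correspond to the polygons $R(k\theta,l\theta)\mathcal P$ with $k,l\in\Z/q$.

For $v\in\hcb$ and $x\in\mathcal V$, put $\ell_v(x)=\log|\langle v,\iota x\rangle|$, using a lift of $\iota x$ of norm $-1$. The differences $\ell_v(x)-\ell_v(y)$ do not depend on the lift of $v$ and are continuous on $\hcb$. On $\hc$ they are differences of functions $\log\cosh d(v,\cdot)$, so they are $2$-Lipschitz in $v$.

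\begin{defn}
A vertex $p$ is a \emph{$\delta$-minimum} for $v$ if $\ell_v(x)\ge\ell_v(p)-\delta$ for all $x\sim p$. A $0$-minimum is called a \emph{local minimum}. Let $D_p$ be the set of all $v\in\hcb$ for which $p$ is a local minimum.
\end{defn}

The set $D_p$ is a polyhedron bounded by finitely many bisectors, and it is invariant under the stabilizer of $p$.

\begin{lem}\label{lem:transitive}
There is $\delta>0$ with the following property. Let $p$ be a $\delta$-minimum for $v\in\hcb$, let $p\sim x\sim y$, and suppose that $\ell_v(x),\ell_v(y)\le\ell_v(p)+\delta$. Then $p\sim y$.
\end{lem}

\begin{proof}
By compactness, there is $\delta>0$ such that the inequalities of Propositions \ref{prop:edge} and \ref{prop:vertex} remain strict when their right-hand sides are multiplied by $e^{2\delta}$. Suppose $p\not\sim y$. Choose a face $Q$ containing $p,x$ and a face $Q'$ containing $x,y$, if possible with a common edge at $x$.

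If they have a common edge $[x,b]$, then neither $p$ nor $y$ lies on it. Since $x\sim p$ and $b\sim p$,
$$\max\{\ell_v(p),\ell_v(y)\}\le\min\{\ell_v(x),\ell_v(b)\}+2\delta .$$
This contradicts Proposition \ref{prop:edge}.

Otherwise $Q$ and $Q'$ differ in both indices $k,l$ at $x$. If $[x,p]$ were an edge of $Q$, we could rotate $Q$ about it until one index agreed with that of $Q'$. So $p$ is far from $x$ in $Q$, and likewise $y$ is far from $x$ in $Q'$. Now $\max\{\ell_v(p),\ell_v(y)\}\le\ell_v(x)+2\delta$ contradicts Proposition \ref{prop:vertex}.
\end{proof}

We note one consequence:
\begin{itemize}
\item[$(*)$] If $p$ is a $\delta$-minimum for $v$, and $x$ minimizes $\ell_v$ among the vertices $x\sim p$, then $x$ is a local minimum for $v$.
\end{itemize}
Indeed, a vertex $y\sim x$ with $\ell_v(y)<\ell_v(x)$ would satisfy $y\sim p$.

\begin{thm}\label{thm:domain}
The representation $\rho$ is discrete, faithful and convex cocompact. The polyhedra $D_p$ form a locally finite cover of $\hc\cup\Omega$, and $D_p\cap D_x\ne\emptyset$ only if $p\sim x$.
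\end{thm}

\begin{proof}
\emph{Local tessellation.} Let $B\subset\hc$ be an open ball of diameter at most $\delta/4$, and let $\mathcal M(B)$ be the set of vertices $p$ such that $D_p$ meets $B$. Each of these is a $\delta/2$-minimum for every $v\in B$. By Lemma \ref{lem:transitive}, the relation $\sim$ is an equivalence relation on $\mathcal M(B)$. By $(*)$, each class contains a local minimum for every $v\in B$.

Let $\mathcal Y$ be the set of pairs consisting of a point $v\in\hc$ and a class of local minima for $v$. The part of $\mathcal Y$ over $B$ is identified with $B\times(\mathcal M(B)/{\sim})$, compatibly with passing to smaller balls. So $\mathcal Y$ is a covering space of $\hc$. It is thus a disjoint union of sheets, each mapped bijectively onto $\hc$.

\emph{There is one sheet.} The set $D_p\cap\hc$ is star-shaped about $\iota p$. So the pairs $(v,[p])$ with $v\in D_p\cap\hc$ lie in one sheet. The diagonals of $\mathcal P$ are longer than its sides. Hence, for an edge $[p,x]$, the midpoint of $[\iota p,\iota x]$ lies in $D_p\cap D_x$, and $p$ and $x$ determine the same sheet. As the 1-skeleton is connected, there is only one sheet. Thus each $\mathcal M(B)$ is a single class.

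\emph{Convex cocompactness.} Given $p,x\in\mathcal V$, divide $[\iota p,\iota x]$ into segments of length at most $\delta/5$. Choose a local minimum at each division point, starting with $p$ and ending with $x$. Consecutive choices are related by $\sim$. So the distance from $p$ to $x$ in the graph $(\mathcal V,\sim)$ is at most $5d(\iota p,\iota x)/\delta+1$. The group $G$ acts properly and cocompactly on this graph, so the orbit map of $\rho$ is a quasi-isometric embedding.

If $\iota p=\iota x$, then $p\sim x$, and so $p=x$. The kernel of $\rho$ therefore fixes every vertex, and is trivial.

\emph{The ideal boundary.} For $v\in\hc$ all local minima are related, so they all have the same value of $\ell_v$. By $(*)$ and Lemma \ref{lem:transitive}, each of them is related to every $\delta$-minimum and has no larger value. A second use of the lemma shows that any two $\delta$-minima for $v\in\hc$ are related.

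Now let $v\in D_p$, possibly at infinity. Then $p$ is a $\delta$-minimum throughout an open neighborhood $O$ of $v$ in $\hcb$. If $D_x$ meets $O$, then $p$ and $x$ are both $\delta$-minima for some point of $O\cap\hc$, and so $x\sim p$. Since $\iota x\in D_x$, the set $O$ contains only finitely many points of $\iota\mathcal V$. Hence $v\notin\Lambda$.

Conversely, if $v\notin\Lambda$, then $\ell_v(x)\to\infty$ as $x$ leaves the finite subsets of $\mathcal V$. So $\ell_v$ attains its minimum, and $v$ lies in some $D_p$.
\end{proof}

\section{The 3-orbifold at infinity of the polygon groups}\label{sec:orbifold}

Write $S=\partial\hc$ and $\mathcal L=\bigcup_j\partial L_j$. Theorem \ref{thm:orbifold} will follow from:

\begin{thm}\label{thm:pair}
The orbifold $\Omega/\rho(G)$ is isomorphic to the sphere $S$ with singular locus $\mathcal L$ of order $q$.
\end{thm}

\subsection{Cutting the sphere}
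Let $W_j$ be the set of $v\in S$ such that $|f_v(p_j)|\le|f_v(p_k)|$ for all $k$. These $n$ sets cover $S$. The ideal boundary of the polyhedron at the vertex $G_j$ is
$$V_j=\bigcap_{g\in G_j}\rho(g)W_j .$$
Let $\Sigma$ be the compact set of points which lie in two sets $W_j$, $W_k$ with distinct, non-consecutive indices.

We work at $p_0$. Define subsets of $S$ by
$$A=\{|c-hz_1|\le1\},\qquad B=\{|c-hz_2|\le1\},$$
and define $A^\circ,B^\circ$ by the strict inequalities. The frontiers $\partial A$ and $\partial B$ are spinal spheres. By (A), we have $z_1\neq0$ and $|\arg z_1|<\theta/2$ on $A$, and the same holds for $z_2$ on $B$.

Let $E$ consist of the points outside $A^\circ\cup B^\circ$ which either lie in $A\cap B$ or satisfy $|f_v(x)|\le1$ for some far vertex $x$. Let $E^\circ\subset E$ be the subset where $|f_v(x)|<1$ for some far vertex. Then $E$ is compact, and
$$W_0=S\setminus(A^\circ\cup B^\circ\cup E^\circ),\qquad \Sigma\cap W_0=E\setminus E^\circ .$$

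\begin{lem}\label{lem:positive}
If $v\in S\setminus B^\circ$ and $|f_v(x)|\le1$ for some vertex $x\ne p_0,p_{-1}$ of $\mathcal P$, then $\re z_1>0$. In particular, $\re z_1$ and $\re z_2$ are positive on $E$.
\end{lem}

\begin{proof}
Proposition \ref{prop:edge} with $x'=x$ shows that $z_1\neq0$. As in Step 1 of its proof, $|cU-hz_1|\le1$ for some $U\in[1,\omega]$. Since $|\omega|\ge1$ and $z_1\neq 0$, inequality \eqref{eq:ball} gives $c\re\omega>1$. Hence $c\re U>1$, and $\re z_1>0$. The statement about $z_2$ follows by symmetry.
\end{proof}

\subsection{Changing the cone angle}
For $t\in[\theta,2\pi]$ and $\alpha_1,\alpha_2\in(-\pi,\pi)$, put
$$\pi_t(r_1e^{i\alpha_1},r_2e^{i\alpha_2})=(r_1e^{2\pi i\alpha_1/t},\,r_2e^{2\pi i\alpha_2/t}).$$
The target is a copy $S_t$ of $S$, on which we regard $\alpha_1,\alpha_2$ as coordinates modulo $t$. Let $A_t\subset S_t$ be the set of points where $\alpha_1$ has a representative with $|\alpha_1|<\theta/2$ and $|c-hr_1e^{i\alpha_1}|\le1$. Define $A_t^\circ,B_t,B_t^\circ$ in the same way, and set
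$$W^t=S_t\setminus\bigl(A_t^\circ\cup B_t^\circ\cup\pi_t(E^\circ)\bigr).$$
Thus $W^{2\pi}=W_0$. The map $\pi_\theta$ extends to the quotient map by $G_0$, so $W^\theta=V_0/G_0$.

\begin{lem}\label{lem:roll}
The set $E$ has a neighborhood on which $\pi_t$ is a smooth open embedding and pulls $A_t,A_t^\circ,B_t,B_t^\circ$ back to $A,A^\circ,B,B^\circ$. The same neighborhood works for nearby values of $t$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:positive}, both arguments lie in $(-\pi/2,\pi/2)$ on $E$, and $\pi_t$ is a local diffeomorphism there.

Let $v\in E$, and suppose that $\pi_t(v)\in A_t$ with representative $\alpha_1-kt$, where $k\neq0$. Then $\theta\le|kt|<\pi$ and $|f_v(R(kt,0)p_1)|\le1$. Since $v\in E$, this contradicts Proposition \ref{prop:edge}. So $k=0$ and $v\in A$. The same argument applies to $B_t$.

Next suppose that distinct points $v,v'\in E$ have the same image. Their arguments differ by $(kt,lt)\ne(0,0)$, and each non-zero entry has absolute value in $[\theta,\pi)$. If one of the points were in $A\cap B$, both would be, by the previous paragraph. Their arguments would then differ by less than $\theta$. So there are far vertices $x,x'$ with $|f_v(x)|\le1$ and $|f_v(R(kt,lt)x')|\le1$. This contradicts Proposition \ref{prop:edge} if $kl=0$, and Proposition \ref{prop:vertex} if $kl\ne0$.

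Since $E$ is compact, both exclusions persist near $E$ and for nearby $t$.
\end{proof}

It follows that $W^t$ is compact, and that $\pi_t$ identifies a neighborhood of $\Sigma\cap W_0$ in $W_0$ with an open subset of $W^t$. Note also that $\partial A_t\cap\partial B_t\subset\pi_t(E)$. So away from $\pi_t(\Sigma\cap W_0)$, the set $W^t$ is a smooth manifold whose boundary consists of disjoint open subsets of $\partial A_t$ and $\partial B_t$.

\subsection{Regluing}
The coordinates at $p_{-1}$ are
\begin{equation}\label{eq:change}
z_1'=\frac{h-cz_2}{c-hz_2},\qquad z_2'=\frac{z_1}{c-hz_2}.
\end{equation}
Since $c-hz_1'=(c-hz_2)^{-1}$, this change of coordinates sends $\partial B$ to $\partial A$, and the outside of $B$ to the inside of $A$.

Near $\partial B_t$ we recover $z_2$ by choosing $|\alpha_2|<\theta/2$. The first formula in \eqref{eq:change}, together with
$$r_2'=\frac{r_1}{|c-hz_2|},\qquad \alpha_2'=\alpha_1-\arg(c-hz_2)\pmod t,$$
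then defines a diffeomorphism $\Phi_t$ from a neighborhood of $\partial B_t$ to a neighborhood of $\partial A_t$. Here $|\arg(c-hz_2)|<\pi/2$. The map is smooth at $r_1=0$ as well, since it multiplies the normal coordinate by a smooth non-vanishing function. It depends smoothly on $t$.

Consider a point of $\partial B$ at which $|f_v(x)|\le1$ for some vertex $x\ne p_0,p_{-1}$. By Lemma \ref{lem:positive}, applied at both ends of the side, the arguments of $z_1$ and $z_2'$ lie in $(-\pi/2,\pi/2)$. So the equality $\arg z_2'=\arg z_1-\arg(c-hz_2)$ holds exactly, and not only modulo $2\pi$. Near such a point, $\pi_t$ therefore intertwines \eqref{eq:change} with $\Phi_t$.

This applies to the points of $\Sigma\cap W_0\cap\partial B$. It also applies to the points where some $|f_v(x)|$ is less than $1$, and their images form $\partial B_t\setminus W^t$. Both conditions are symmetric in the two ends of the side. Hence $\Phi_t$ maps $W^t\cap\partial B_t$ onto $W^t\cap\partial A_t$, and it matches the images of $\Sigma$.

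\begin{proof}[Proof of Theorem \ref{thm:pair}]
Take copies $W^t_j$ of $W^t$ for $j\in\Z/n$. Glue $W_j^t$ to $W^t_{j-1}$ by $\Phi_t$. For each $v\in\Sigma$, identify also its images in all the copies $W^t_j$ with $v\in W_j$. Call the resulting compact space $M_t$.

By Lemma \ref{lem:roll} and the preceding discussion, a neighborhood of $\Sigma$ in $M_t$ is identified with a neighborhood of $\Sigma$ in $S$. Every other point is interior to one piece, or lies where two pieces are glued along a smooth boundary, with collars matched by $\Phi_t$. So $M_t$ is a closed smooth 3-manifold. The sets $\{r_1r_2=0\}$ fit together to a smooth link $\mathcal L_t\subset M_t$ disjoint from $\Sigma$.

All transition maps are smooth in $t$. The pairs $(M_t,\mathcal L_t)$ are thus the fibers of a proper submersion onto $[\theta,2\pi]$, which restricts to a submersion on the union of the links. By Ehresmann's theorem they are all diffeomorphic. By construction, $(M_{2\pi},\mathcal L_{2\pi})=(S,\mathcal L)$.

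It remains to identify $M_\theta$. By Theorem \ref{thm:domain}, the space $\Omega/\rho(G)$ is a quotient of the disjoint union of the compact sets $V_j/G_j=W_j^\theta$. Suppose $v\in V_j$ and $\rho(g)v\in V_k$. By the same theorem, the vertices $G_j$ and $g^{-1}G_k$ lie in a common face. This means that $g=g_2g_1$ with $g_1\in G_j$ and $g_2\in G_k$, and then $\rho(g_1)v\in V_j\cap V_k$.

So the identifications are exactly those given by the sets $V_j\cap V_k$. For consecutive indices they are given by $\Phi_\theta$. For non-consecutive indices they are those along $\Sigma$, because $\Sigma\cap W_j\subset V_j$ by Lemma \ref{lem:roll}. Hence $\Omega/\rho(G)=M_\theta$.

Taking $k=j$ shows that the stabilizer of a point of $V_j$ lies in $G_j$. It is cyclic of order $q$ where $z_1z_2=0$, and trivial elsewhere. So the singular locus is $\mathcal L_\theta$.
\end{proof}

\subsection{The chain link}
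\begin{proof}[Proof of Theorem \ref{thm:orbifold}]
Use ball coordinates $w$ centered at the center of $\mathcal P$. Then $L_j=\{w\cdot e_j=b\}$, where $e_j$ is the real unit vector at angle $2\pi j/n$. Orthogonality of consecutive mirrors gives $b=\sqrt{\cos(2\pi/n)}$.

The circle $\partial L_j$ bounds the smooth disk $C_j=\{w\in S: w\cdot e_j\in[b,1]\}$. The unknotted circle $\partial\hr$ meets $C_j$ in a diameter, namely the arc centered at $e_j$ of half-length $\arccos b\in(\pi/n,2\pi/n)$. A point of two different disks has $\im w$ orthogonal to both vectors $e_j,e_k$. So it is real, unless $e_k=-e_j$, in which case the disks are disjoint.

It follows that non-consecutive disks are disjoint, and that consecutive disks meet transversally in one clasp along $\partial\hr$. Thus $\mathcal L$ is an $n$-component chain link. The orbifold is hyperbolic by Theorems \ref{thm:NR} and \ref{thm:BP}.

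Finally, the kernel of the homomorphism $G\to\Z/q$ sending every $a_j$ to $1$ acts freely on $\Omega$. It uniformizes a $q$-fold cyclic cover of $S$ branched along $\mathcal L$, which is hyperbolic by Theorem \ref{thm:BP}.
\end{proof}

\section{The non-admissible polygon groups}\label{sec:obstruction}

\subsection{An elliptic element}

\begin{prop}\label{prop:elliptic}
If $c^2-2c\cos\theta<3$, then $\rho_{n,q}$ is not both discrete and faithful.
\end{prop}

\begin{proof}
The columns of $J^2$ are $p_2$ and the inward unit normals of the two sides at $p_2$:
$$J^2=\begin{pmatrix}c^2&-h&-ch\\ ch&-c&-h^2\\ h&0&-c\end{pmatrix}.$$
So $R(\theta,-\theta)J^2\in\mathbf{SU}(2,1)$ has trace $c^2-2c\cos\theta=|c-e^{i\theta}|^2-1$. This number lies in $(-1,3)$, so the matrix is elliptic. Its $n$-th power is the image of
$$(a_{-1}a_0^{-1})(a_1a_2^{-1})\cdots(a_{2n-3}a_{2n-2}^{-1}).$$
In any positive power of this word, two occurrences of $a_j^{\pm1}$ are separated by $a_{j+2}^{\pm1}$, which does not commute with $a_j$. By the normal form theorem for graph products \cite{Gre}, the word has infinite order. Under a discrete and faithful representation, an element of infinite order cannot fix a point of $\hc$.
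\end{proof}

\subsection{The shortest side of a polygon}

\begin{lem}\label{lem:short}
Let $Q\subset\hr$ be a compact convex polygon with at most $n$ sides and all angles in $[\pi/2,\pi)$. Then some side has length $d$ with $\cosh d\le c$.
\end{lem}

\begin{proof}
By the Gauss--Bonnet formula, $Q$ has at least five sides $\sigma_i$. We first find a disk in $Q$ touching three consecutive sides, by the classical argument with maximal inscribed disks.

Two distinct disks in $Q$ cannot have four contact points which alternate along $\partial Q$. Indeed, write the disks in the hyperboloid model as $\{\lambda\le1\}$ and $\{\lambda'\le1\}$, with $\lambda,\lambda'$ linear. Then $\lambda-\lambda'$ is non-positive at the contact points of the first disk and non-negative at those of the second. If the two segments joining these pairs of points cross, it vanishes at all four points, and so $\lambda=\lambda'$.

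Enlarging a disk in a corner, we find a disk touching three sides, hence two non-consecutive sides. Choose a disk $C\subset Q$ touching sides $\sigma_i,\sigma_j$ with $j-i\ge2$ as small as possible. If $C$ touches $\sigma_{i+1}$, then $j=i+2$, and $C$ is the required disk.

Otherwise, for each interior point of $\sigma_{i+1}$, take the largest disk in $Q$ tangent at that point. It touches another side $\sigma_l$. We have $i\le l\le j$ because contact points do not alternate, and then $l\in\{i,i+2\}$ by minimality. Each of these two alternatives is a closed condition on the point, and each holds near one end of $\sigma_{i+1}$. So both hold at some point.

Let $r$ be the radius of a disk touching three consecutive sides, and let $d$ be the length of the middle side. At an end of this side with angle $\alpha$, the distance $d'$ to the contact point satisfies $\sinh d'=\tanh r\cot(\alpha/2)\le\tanh r$. Hence
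$$\cosh d=1+2\sinh^2(d/2)\le1+2\tanh^2r .$$

Now use the Klein model centered at the center of the disk. The side $\sigma_k$ has outward unit normal $(\sinh d_k,\,e_k\cosh d_k)$, where $d_k\ge r$ and $e_k$ is its Euclidean outward unit normal. The angle condition says that consecutive normals have non-negative product. Thus
$$e_k\cdot e_{k+1}\ge\tanh d_k\tanh d_{k+1}\ge\tanh^2r .$$
The angles between consecutive vectors $e_k$ add up to $2\pi$, so one of them is at least $2\pi/n$. Therefore $\tanh^2r\le\cos(2\pi/n)$, and $\cosh d\le c$.
\end{proof}

\subsection{Arbitrary representations}

\begin{prop}\label{prop:necessary}
If $G_{n,q}$ is isomorphic to a discrete subgroup of $\PU$, then $c\sin(\theta/2)\ge1$ and $(n,q)\ne(6,6)$.
\end{prop}

\begin{proof}
Identify $G_{n,q}$ with that subgroup. The elliptic element $a_j$ commutes with the infinite group $\langle a_{j-1},a_{j+1}\rangle\cong\Z/q*\Z/q$. By discreteness, its fixed set is not a single point. So $a_j$ is a complex reflection. Replacing the generators by suitable powers, which is an automorphism of $G_{n,q}$, we may assume that each has angle $\theta$.

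Let $m_j$ be a unit polar vector of the mirror of $a_j$. It is an eigenvector of $a_{j+1}$, and it is not proportional to $m_{j+1}$ because $a_j\ne a_{j+1}$. So $\langle m_j,m_{j+1}\rangle=0$, and consecutive mirrors meet orthogonally.

Let $d_j$ be the distance between the two intersection points on the mirror of $a_j$, and put $c_j=\cosh d_j=|\langle m_{j-1},m_{j+1}\rangle|$. On this mirror, which has curvature $-4$, the elements $a_{j\pm1}$ act as rotations by $\theta$ about the two points. As an element of $\mathbf{PSL}(2,\mathbb R)$, their product has trace $\pm2\bigl(1-2c_j^2\sin^2(\theta/2)\bigr)$. Since $a_{j-1}a_{j+1}$ has infinite order, it fixes no point of $\hc$. Hence
\begin{equation}\label{eq:sides}
c_j\sin(\theta/2)\ge1\qquad\text{for all } j .
\end{equation}

The intersection points form a closed right-angled geodesic $n$-gon in $\hc$ with side lengths $d_j$. Apply Theorem \ref{thm:resh} to it. Since the majorizing map is $1$-Lipschitz, the boundary arcs corresponding to the sides are geodesic, and the angles between them are at least $\pi/2$. After erasing the vertices of angle $\pi$, Lemma \ref{lem:short} gives $\min_jc_j\le c$. With \eqref{eq:sides}, this proves the first assertion.

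Suppose now that $(n,q)=(6,6)$, so that $c_j\ge2$ for all $j$. Label the mirrors so that $c_6\le c_2,c_4$, and normalize
$$\langle m_1,m_3\rangle=-c_2,\qquad\langle m_3,m_5\rangle=-c_4,\qquad\langle m_1,m_5\rangle=-c_6e^{i\varphi}.$$
The vector $m_2$ is orthogonal to $m_1,m_3$, and $m_4$ is orthogonal to $m_3,m_5$. The identity for the product of two cross products therefore gives
$$2\le c_3=|\langle m_2,m_4\rangle|=\frac{|c_2c_4+c_6e^{i\varphi}|}{\sqrt{(c_2^2-1)(c_4^2-1)}}\le\frac{c_6^2+c_6}{c_6^2-1}=\frac{c_6}{c_6-1}\le2 .$$
Equality forces $c_2=c_4=c_6=2$ and $e^{i\varphi}=1$. The Gram matrix of $m_1,m_3,m_5$ is now determined and non-singular, so the six mirrors are determined up to $\PU$. The regular hexagon satisfies the same conditions. Hence the representation is conjugate to $\rho_{6,6}$, which contradicts Proposition \ref{prop:elliptic}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:regular} and \ref{thm:classification}]
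For an admissible pair, $\rho_{n,q}$ is discrete, faithful and convex cocompact by Theorem \ref{thm:domain}. Its limit set is homeomorphic to the boundary of $G_{n,q}$, which is the Menger curve.

By Proposition \ref{prop:necessary} and Lemma \ref{lem:table}, a non-admissible pair admits no discrete embedding unless it is one of $(5,4)$, $(6,5)$, $(7,6)$, $(8,7)$. For these four pairs, Proposition \ref{prop:elliptic} shows that $\rho_{n,q}$ is not a discrete embedding.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ac} M. Acosta, \emph{Spherical CR uniformization of Dehn surgeries of the Whitehead link complement}, Geom. Topol. 23 (2019), 2593--2664.

\bibitem{BP} M. Boileau and J. Porti, \emph{Geometrization of 3-orbifolds of cyclic type}, Ast\'erisque 272 (2001).

\bibitem{Bo} M. Bourdon, \emph{Immeubles hyperboliques, dimension conforme et rigidit\'e de Mostow}, Geom. Funct. Anal. 7 (1997), 245--268.

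\bibitem{Go} W. M. Goldman, \emph{Complex hyperbolic geometry}, Oxford University Press, 1999.

\bibitem{Gra} J. Granier, \emph{Groupes discrets en g\'eom\'etrie hyperbolique -- Aspects effectifs}, thesis, Universit\'e de Fribourg and Universit\'e Grenoble Alpes, 2015.

\bibitem{Gre} E. R. Green, \emph{Graph products of groups}, thesis, University of Leeds, 1990.

\bibitem{K1} M. Kapovich, \emph{Representations of polygons of finite groups}, Geom. Topol. 9 (2005), 1915--1951.

\bibitem{K2} M. Kapovich, \emph{Lectures on complex hyperbolic Kleinian groups}, arXiv:1911.12806.

\bibitem{MX1} J. Ma and B. Xie, \emph{Spherical CR uniformization of the magic 3-manifold}, arXiv:2106.06668.

\bibitem{MX2} J. Ma and B. Xie, \emph{The Menger curve and spherical CR uniformization of a closed hyperbolic 3-orbifold}, arXiv:2201.04765.

\bibitem{MXX} J. Ma, B. Xie and M. Xu, \emph{Complex hyperbolic geometry of chain links}, arXiv:2403.01531.

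\bibitem{NR} W. D. Neumann and A. W. Reid, \emph{Arithmetic of hyperbolic manifolds}, in: Topology '90, de Gruyter, 1992, 273--310.

\bibitem{QA} J. Quijas-Aceves, \emph{Spherical CR uniformization for 7 links}, arXiv:2611.30797.

\bibitem{Re} Yu. G. Reshetnyak, \emph{Inextensible mappings in a space of curvature no greater than $K$}, Siberian Math. J. 9 (1968), 683--689.

\bibitem{Sch} R. E. Schwartz, \emph{Real hyperbolic on the outside, complex hyperbolic on the inside}, Invent. Math. 151 (2003), 221--295.

\end{thebibliography}

\end{document}
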